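\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mob}{\mathbf{m}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\ent}{\mathcal{E}}
\newcommand{\dis}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\zref}{{\bar z}}
\newcommand{\Xaux}{\mathbf{X}_{\zref}}
\newcommand{\measm}{\mathscr{M}(\R;S)}
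\newcommand{\mss}[1]{\mathfrak{m}_0(#1)}
\newcommand{\mom}[1]{\mathfrak{m}_2(#1)}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\begin{frontmatter}
\title{An elementary existence proof for a class of fourth order cross-diffusion systems of gradient flow type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matthes and Zinsl on global weak solutions to degenerate fourth order cross-diffusion systems on the real line. The free energy is composed with the resolvent $(1-\eps^2\partial_x^2)^{-1}$, and a small viscosity is added. The result is a heat equation with a Lipschitz nonlinearity, which obeys a maximum principle and retains the energy and entropy estimates. One passage to the limit yields the full theorem, including H\"older continuity in the transport distance. The long time asymptotics are recovered as well, with a better decay rate.
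\end{abstract}
\end{frontmatter}

\section{Introduction}

The subject of this note is the Cauchy problem for the fourth order system
\begin{align}\label{eq:pde}
  \partial_tu=\partial_x\big(\M(u)\,\partial_x\mu(u)\big),\qquad
  \mu(u)=\nabla_zf(\partial_xu,u)-\partial_x\nabla_pf(\partial_xu,u),
\end{align}
on $\R_{>0}\times\R$, with initial datum $u^0$. The unknown takes values in a cuboid $S=\prod_{j=1}^n[S_j^\ell,S_j^r]$. The mobility matrix $\M(z)=\operatorname{diag}(\mob_1(z_1),\ldots,\mob_n(z_n))$ degenerates on $\partial S$, and $\mu$ is the first variation of the free energy
\begin{align*}
  \ent(u)=\int_\R f(\partial_xu,u)\dd x,
\end{align*}
whose density $f=f(p,z)$ is convex.

Matthes and Zinsl \cite{MZ} proved that \eqref{eq:pde} has global weak solutions. Following the scalar theory in \cite{LMS}, they apply the minimizing movement scheme in the transport distance $\W_\M$ of \cite{DNS,ZM}. Their argument rests on compactness and semicontinuity properties of $\W_\M$, evolution variational inequalities for two auxiliary flows, the flow interchange lemma \cite{MMS}, and a metric version of the Aubin--Lions lemma \cite{RS}.

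Our proof uses none of these tools. With $J_\eps=(1-\eps^2\partial_x^2)^{-1}$, we replace $\ent(u)$ by $\ent(J_\eps u)$ and add viscosity:
\begin{align}\label{eq:reg}
  \partial_tu=\eps\partial_x^2u+\partial_x\big(\M(u)V_\eps[u]\big),\qquad
  V_\eps[u]:=\partial_xJ_\eps\,\mu(J_\eps u).
\end{align}
The proof consists of three observations.
\begin{itemize}
\item The flux $\M(u)V_\eps[u]$ is Lipschitz in $u$ for the $L^2$-norm, so \eqref{eq:reg} is solved by Picard iteration. Since the mobility is unchanged, the solution stays in $S$.
\item The energy and entropy estimates hold without error terms. They bound $v=J_\eps u$ in $L^\infty_tH^1_x\cap L^2_tH^2_x$.
\item In $L^2_{t,x}$, the difference $u-v=-\eps^2\partial_x^2v$ is then $O(\eps^2)$, while $V_\eps[u]$ is $O(\eps^{-1})$. Hence $\M(u)$ can be replaced by $\M(v)$ at cost $O(\eps)$, and no uniform bound on derivatives of $u$ is needed.
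\end{itemize}

Several ingredients come from earlier work. The pairing of an energy with an entropy, and the way we approximate the entropy, go back to Bernis and Friedman \cite{BF} and to Elliott and Garcke \cite{EG96,EG97}. Identity \eqref{eq:D} below is also the source of the $H^2$-estimate in \cite{MZ}. Mollifying the density inside an energy is the idea behind particle methods for diffusion \cite{LM,CCP}; see \cite{EF} for a fourth order equation, and \cite{CEFS} for the kernel of $J_\eps$ in a second order problem.

The closest approximation known to us is the relaxation of the scalar Cahn--Hilliard equation by Perthame and Poulain \cite{PP}. It involves the same resolvent, and its estimates likewise control the smoothed density. There the resolvent acts only once, so the relaxed problem is still quasilinear and degenerate. It is solved by a Galerkin method and a regularization of the mobility, which makes three limits in all. The nonlocal-to-local limit in \cite{ES} starts from a separate existence theory for the nonlocal equation. The recent variational construction in \cite{MP} treats a scalar equation on the torus.

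In \eqref{eq:reg} the resolvent acts twice, and this makes the problem semilinear. Apart from textbook functional analysis, the only result we quote is the solvability of the linear heat equation. In comparison with the classical method of \cite{BF,EG96,EG97}, there is no fourth order problem to solve first, no exhaustion of $\R$ by bounded intervals, and no need to extend $f$ beyond $\R^n\times S$.

\section{Notations, hypotheses and results}

\subsection{Notations}
As in \cite{MZ}, we assume $S_j^\ell<S_j^r$ for all $j$ and fix a reference state $\zref$ of one of two kinds:
\[
  \text{case (A):}\quad\zref=S^\ell,\qquad\qquad
  \text{case (B):}\quad\zref\in\operatorname{int}(S).
\]
Let $\measm$ be the set of measurable maps $\R\to S$, and let $Q_T=(0,T)\times\R$. Mass and second moment are the vectors $\mss{v}=\int_\R v\dd x$ and $\mom{v}=\int_\R x^2v\dd x$. Given $u^0$, the space $\Xaux$ consists of all $v\in\measm$ with
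\begin{itemize}
\item[(A)] $\mss{v-\zref}=\mss{u^0-\zref}$, $|\mom{v-\zref}|<\infty$ and $\partial_xv\in L^2(\R;\R^n)$;
\item[(B)] $v-\zref\in H^1(\R;\R^n)$.
\end{itemize}
Of the distance $\W_\M$ we need only the definition \cite{DNS,ZM}:
\begin{align}\label{eq:W}
  \W_\M(u_0,u_1)^2=\inf\int_0^1\int_\R\sum_{j=1}^n\frac{w_{s,j}^2}{\mob_j(u_{s,j})}\dd x\dd s.
\end{align}
The infimum runs over weakly$\ast$ continuous curves $(u_s)_{s\in[0,1]}$ in $\measm$ from $u_0$ to $u_1$ and fluxes $w\in L^1_\loc([0,1]\times\R;\R^n)$ with $\partial_su_s+\partial_xw_s=0$ in distributions. Here $0/0=0$, and $c/0=\infty$ for $c>0$.

\subsection{Hypotheses on the mobility matrix}
\begin{assumption}[Mobility]\label{ass:M}
Each $\mob_j\in C^1([S_j^\ell,S_j^r])$ is concave, positive in the interior of its interval, and zero at both end points.
\end{assumption}
This is implied by hypotheses (H1)--(H3) of \cite{MZ}. We extend $\mob_j$ by zero to a Lipschitz function on $\R$.

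\subsection{Hypotheses on the free energy}
The conditions on $f$ are those of \cite{MZ}. The symbol $\nabla$ refers to both variables $(p,z)$.
\begin{assumption}[Free energy]\label{ass:f}
The function $f:\R^n\times S\to\R$ is smooth, with $f(0,\zref)=0$ and $\nabla f(0,\zref)=0$. There are $c_f,C_f>0$ such that, everywhere on $\R^n\times S$,
\[
  c_f|\pi|^2\le\binom{\pi}{\zeta}^{\!\tT}\nabla^2f\,\binom{\pi}{\zeta}\le C_f\big(|\pi|^2+|\zeta|^2\big)
  \qquad\text{for all }\pi,\zeta\in\R^n.
\]
In case (B), the lower bound is $c_f(|\pi|^2+|\zeta|^2)$.
\end{assumption}

\subsection{Summary of results}
\begin{definition}[Weak solution \cite{MZ}]\label{def:weak}
A map $u:\R_{\ge0}\times\R\to S$ is a \emph{weak solution} of \eqref{eq:pde} if $u(t)\in\Xaux$ for every $t>0$, if $u-\zref\in L^2(0,T;H^2(\R;\R^n))$ for every $T>0$, and if
\begin{align}\label{eq:weak}
  \int_0^\infty\!\!\int_\R\Big(\partial_t\varphi^\tT u+\partial_x\big(\M(u)\partial_x\varphi\big)^\tT\mu(u)\Big)\dd x\dd t=0
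\end{align}
for all $\varphi\in C_c^\infty(\R_{>0}\times\R;\R^n)$.
\end{definition}

The following is the main theorem of \cite{MZ}.

\begin{thm}[Existence of weak solutions]\label{thm:exist}
Let Assumptions \ref{ass:M} and \ref{ass:f} hold, and let $u^0\in\measm$. In case \textup{(A)}, suppose that $u^0-\zref$ has finite mass and second moment, and that $\partial_xu^0\in L^2$. In case \textup{(B)}, suppose that $u^0-\zref\in H^1$. Then \eqref{eq:pde} has a weak solution with $u(0)=u^0$, with $u-\zref\in L^\infty(\R_{\ge0};H^1(\R;\R^n))$, and with
\begin{align}\label{eq:holder}
  \W_\M\big(u(t_0),u(t_1)\big)^2\le\ent(u^0)\,|t_1-t_0|\qquad\text{for all }t_0,t_1\ge0.
\end{align}
In case \textup{(A)}, there is moreover a constant $C$ such that, for all $t\ge0$,
\begin{align}\label{eq:moments}
  \mss{u(t)-\zref}=\mss{u^0-\zref},\qquad|\mom{u(t)-\zref}|\le C(1+t).
\end{align}
\end{thm}

\begin{thm}[Long time asymptotics]\label{thm:long}
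The solution constructed for Theorem \ref{thm:exist} has the following properties.
\begin{itemize}
\item[\textup{(a)}] In case \textup{(A)}, $u(T)-\zref\to0$ in $H^1$ as $T\to\infty$, and
\[
  \ent(u(T))\le C\left(\frac{\log(2+T)}{T}\right)^{1/3}\qquad\text{for all }T>0.
\]
\item[\textup{(b)}] Let $\kappa>0$. Let $\alpha>0$ in case \textup{(A)}, and $\alpha=0$ in case \textup{(B)}. There is a set $\Theta\subset\R_{>0}$ such that $\Theta\cap(0,T]$ has Lebesgue measure at most $\kappa T^\alpha$ for all $T>0$, and
\[
  \|\partial_x^2u(t)\|_{L^2}+\|u(t)-\zref\|_{L^\infty}\to0\qquad\text{as }t\to\infty,\ t\notin\Theta.
\]
\end{itemize}
\end{thm}

In \cite{MZ}, part (a) is stated with any decay exponent below $\frac4{15}$, and part (b) with $\alpha>\frac13$ in case (A). We make no claim of uniqueness, so our solution need not be a limit of the minimizing movement scheme.

\subsection{Outline of the paper}
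Section \ref{sec:prelim} prepares the proof. In Section \ref{sec:reg} we solve \eqref{eq:reg} and derive uniform estimates. Theorems \ref{thm:exist} and \ref{thm:long} are proved in Sections \ref{sec:limit} and \ref{sec:long}. Two routine lemmas are placed in the appendix.

\section{Some analytical preliminaries}\label{sec:prelim}

After a translation of $S$, \emph{we assume from now on that $\zref=0$}. We write $L^2(\R;S)$ and $H^k(\R;S)$ for the $S$-valued elements of $L^2$ and $H^k$. Constants $C$ depend only on $S$, $\M$, $f$ and $u^0$, unless a subscript indicates more. We use the standard inequalities
\begin{align}\label{eq:interpol}
  \|v\|_{L^\infty}^2\le\|v\|_{L^2}\|\partial_xv\|_{L^2},\qquad
  \|\partial_xv\|_{L^2}^2\le\|v\|_{L^2}\|\partial_x^2v\|_{L^2}.
\end{align}

\subsection{Free energy and resolvent}
For $v\in H^1(\R;S)$, Taylor's formula and the boundedness of $S$ give
\begin{align}\label{eq:coercive}
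  0\le\ent(v)\le C\|v\|_{H^1}^2,\qquad
  \|v\|_{H^1}^2\le\begin{cases}C\big(\ent(v)+\|v\|_{L^1}\big)&\text{in case (A)},\\ C\,\ent(v)&\text{in case (B)}.\end{cases}
\end{align}
In both cases $u^0\in H^1(\R;S)$, so $\ent(u^0)$ is finite.

The map $\nabla f$ is Lipschitz and vanishes at the origin. For $v\in H^2(\R;S)$ and $\xi=(\partial_xv,v)$ we therefore have $\nabla f(\xi)\in H^1$ and $\|\mu(v)\|_{L^2}\le C\|v\|_{H^2}$. Integrating by parts in the term containing $\nabla_zf$, we find
\begin{align}\label{eq:D}
  \dis(v):=-\int_\R\partial_x^2v^\tT\mu(v)\dd x
  =\int_\R\partial_x\xi^\tT\,\nabla^2f(\xi)\,\partial_x\xi\dd x\ge c_f\|\partial_x^2v\|_{L^2}^2.
\end{align}

Let $0<\eps\le1$. The operator $J_\eps$ is the convolution with the probability density $\frac1{2\eps}e^{-|x|/\eps}$. It is symmetric, commutes with $\partial_x$, maps $H^k$ into $H^{k+2}$, and tends strongly to the identity on $L^2$ as $\eps\searrow0$. It preserves the mass and the property of being $S$-valued. By Jensen's inequality, $\ent(J_\eps u^0)\le\ent(u^0)$. By definition,
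\begin{align}\label{eq:resolvent}
  u-J_\eps u=-\eps^2\partial_x^2J_\eps u.
\end{align}
Young's convolution inequality and \eqref{eq:resolvent} bound the operator norms, on $L^2$ as well as on $L^\infty$:
\begin{align}\label{eq:J}
  \|J_\eps\|\le1,\qquad\|\partial_xJ_\eps\|\le\eps^{-1},\qquad\|\partial_x^2J_\eps\|\le2\eps^{-2}.
\end{align}
Finally, since $\partial_x^2J_\eps$ is symmetric, every $u\in H^1(\R;S)$ satisfies
\begin{align}\label{eq:key}
  \int_\R\partial_xu^\tT V_\eps[u]\dd x=-\int_\R u^\tT\partial_x^2J_\eps\,\mu(J_\eps u)\dd x=\dis(J_\eps u)\ge0.
\end{align}

\subsection{Approximate entropies}
For $\delta>0$, define $h_j^\delta\in C^2(\R)$ by $(h_j^\delta)''=1/(\mob_j+\delta)$ and the normalization
\[
  \text{(A)}\quad h_j^\delta(0)=h_j^\delta(S_j^r)=0,\qquad\qquad
  \text{(B)}\quad h_j^\delta(0)=(h_j^\delta)'(0)=0.
\]
Put $\calH_\delta(u)=\sum_j\int_\R h_j^\delta(u_j)\dd x$.

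\begin{lemma}\label{lem:H}
For all $u\in L^2(\R;S)$, $\delta>0$ and $R>1$,
\begin{align*}
  &\textup{(A)}\qquad0\le-\calH_\delta(u)\le C\big(1+R^{-2}|\mom{u}|+|\mss{u}|\log R\big),\\
  &\textup{(B)}\qquad0\le\calH_\delta(u)\le C\|u\|_{L^2}^2.
\end{align*}
\end{lemma}
\begin{proof}
Write $[a,b]=[S_j^\ell,S_j^r]$. Let $\ell(s)$ be $(s-a)\log(s-a)+(b-s)\log(b-s)$ plus the affine function that gives it the normalization of $h_j^\delta$. Concavity of $\mob_j$ implies $1/\mob_j\le C\ell''$, so both $h_j^\delta$ and $C\ell-h_j^\delta$ are convex on $[a,b]$. A normalized convex function is nonpositive there in case (A), and nonnegative in case (B). Thus $h_j^\delta$ lies between $0$ and $C\ell$.

In case (B) we have $0\le\ell(s)\le Cs^2$, because $\ell$ is bounded, and smooth near $0$. In case (A), for every $y\in\R$,
\[
  0\le-\ell(s)=s\log\frac bs+(b-s)\log\frac b{b-s}\le s\log\frac bs+s\le sy+be^{-y};
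\]
the last step follows by minimizing in $y$. Take $s=u_j(x)$ and $y=x^2/R^2+\log R$, and integrate over $x$.
\end{proof}

\subsection{The linear heat equation}
Let $\Y_T$ be the space of all $u\in L^2(0,T;H^1)\cap C([0,T];L^2)$ with $\partial_tu\in L^2(0,T;H^{-1})$. For each $w\in L^2(Q_T)$ and each initial value in $L^2$, the equation $\partial_tu=\eps\partial_x^2u+\partial_xw$ has exactly one solution in $\Y_T$; see \cite[Thm.~10.9]{Brezis}. Testing with $u$ gives
\begin{align}\label{eq:heat}
  \sup_{t\le T}\|u(t)\|_{L^2}^2\le\|u(0)\|_{L^2}^2+\frac1{2\eps}\|w\|_{L^2(Q_T)}^2.
\end{align}

\section{The regularized system}\label{sec:reg}

\begin{prop}[Solvability]\label{prop:solve}
System \eqref{eq:reg} has an $S$-valued solution $u$ with $u(0)=u^0$ that lies in $\Y_T$ for every $T>0$. If $\beta\in C^2(\R)$ is convex, with $\beta''$ bounded and $\beta(0)=\beta'(0)=0$, then for all $j$ and $T$,
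\begin{align}\label{eq:beta}
  \iint_{Q_T}(\beta''\mob_j)(u_j)\,\partial_xu_j\,V_\eps[u]_j\dd x\dd t
  \le\int_\R\big(\beta(u_j^0)-\beta(u_j(T))\big)\dd x.
\end{align}
\end{prop}
\begin{proof}
For $u\in L^2(\R;S)$ we have
\[
  V_\eps[u]=\partial_xJ_\eps\nabla_zf(\xi)-\partial_x^2J_\eps\nabla_pf(\xi),\qquad\xi=(\partial_xJ_\eps u,J_\eps u).
\]
Since $\nabla f$ is Lipschitz and $S$ is bounded, \eqref{eq:J} shows that
\[
  \|V_\eps[u]\|_{L^\infty}\le C_\eps,\qquad\|V_\eps[u]-V_\eps[\tilde u]\|_{L^2}\le C_\eps\|u-\tilde u\|_{L^2}
\]
on $L^2(\R;S)$. Also $V_\eps[0]=0$. Let $\Pi:\R^n\to S$ be the nearest point projection, and note that $\M\circ\Pi=\M$. As $\M$ is bounded and Lipschitz, $F(u):=\M(u)V_\eps[\Pi u]$ is a globally Lipschitz map of $L^2(\R;\R^n)$ into itself, say with constant $L_\eps$.

Assign to $\tilde u\in C([0,T];L^2)$ the solution of $\partial_tu=\eps\partial_x^2u+\partial_xF(\tilde u)$ with $u(0)=u^0$. By \eqref{eq:heat}, this map is a contraction if $TL_\eps^2<2\eps$. That condition does not involve the initial value, so the fixed point $u$ can be continued to all times.

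Apply the chain rule (Lemma \ref{lem:chain}) to $u_j$ and discard the term $\eps\iint\beta''(u_j)|\partial_xu_j|^2\ge0$. This gives \eqref{eq:beta} with $V_\eps[\Pi u]$ in place of $V_\eps[u]$. Now choose
\[
  \beta''(s)=\min\big\{1,\operatorname{dist}(s,[S_j^\ell,S_j^r])\big\}.
\]
Then $\beta''\mob_j\equiv0$, and $\beta$ vanishes on $[S_j^\ell,S_j^r]$ and is positive elsewhere. The inequality becomes $\int_\R\beta(u_j(T))\dd x\le0$. Hence $u$ is $S$-valued, and $\Pi u=u$.
\end{proof}

Denote this solution by $u_\eps$, and set
\[
  v_\eps=J_\eps u_\eps,\qquad V_\eps=V_\eps[u_\eps],\qquad g_\eps=\M(u_\eps)^{1/2}V_\eps.
\]
Let $\Lambda(T)=\log(2+T)$ in case (A), and $\Lambda(T)=1$ in case (B).

\begin{prop}[A priori estimates]\label{prop:est}
The following holds for all $T>0$, with $C$ independent of $\eps$ and $T$.
\begin{itemize}
\item[\textup{(a)}] $\ent(v_\eps(t))$ is nonincreasing in $t$, and $\ent(v_\eps(T))+\|g_\eps\|_{L^2(Q_T)}^2\le\ent(u^0)$.
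\item[\textup{(b)}] In case \textup{(A)}, $\mss{u_\eps(T)}=\mss{u^0}$ and $|\mom{u_\eps(T)}|\le C(1+T)$.
\item[\textup{(c)}] $\int_0^T\dis(v_\eps)\dd t\le C\Lambda(T)$.
\end{itemize}
In particular, by \eqref{eq:coercive} and \eqref{eq:D},
\begin{align}\label{eq:bounds}
  \sup_{t\ge0}\|v_\eps(t)\|_{H^1}\le C,\qquad\|\partial_x^2v_\eps\|_{L^2(Q_T)}^2\le C\Lambda(T).
\end{align}
\end{prop}
\begin{proof}
We omit the index $\eps$ on $u$, $v$, $V$ and $g$.

(a) We have $\partial_tv=\partial_xJ_\eps(\eps\partial_xu+\M(u)V)\in L^2(0,T;H^1)$. Thus $\ent(v)$ is absolutely continuous in time, and by \eqref{eq:key},
\begin{align*}
  \frac{\mathrm d}{\mathrm dt}\ent(v)=\int_\R\mu(v)^\tT\partial_tv\dd x
  &=-\int_\R V^\tT\big(\eps\partial_xu+\M(u)V\big)\dd x\\
  &=-\eps\dis(v)-\|g\|_{L^2}^2.
\end{align*}
Integrate, and recall that $\ent(J_\eps u^0)\le\ent(u^0)$.

(b) Here $u_j\ge0$, and the flux in \eqref{eq:reg} lies in $L^2(Q_T)$, so Lemma \ref{lem:mass} gives conservation of mass. For the moment, let $\eta(x)=\min\{|x|,(2R-|x|)_+\}$. Then $|\eta'|\le1$, and $(\eta^2)''\le2$ as a measure. Put $Y=\max_{t\le T}\int_\R\eta^2u_j(t)\dd x<\infty$, and choose $L$ with $\mob_j(s)\le Ls$ for $s\ge0$. Testing \eqref{eq:reg} with $\eta^2$ and using (a), we obtain
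\begin{align*}
  Y&\le\mom{u_j^0}+2\eps T\,\mss{u_j^0}+2\iint_{Q_T}\eta\sqrt{Lu_j}\,|g_j|\dd x\dd t\\
   &\le C(1+T)+2\sqrt{LTY\ent(u^0)}.
\end{align*}
By Young's inequality, $Y\le C(1+T)$. Now let $R\to\infty$, so that $\eta\nearrow|x|$.

(c) Use \eqref{eq:beta} with $\beta(s)=h_j^\delta(s)-(h_j^\delta)'(0)s$. The linear term is absent in case (B), and it cancels by conservation of mass in case (A). Summation over $j$ gives
\[
  \sum_{j=1}^n\iint_{Q_T}\frac{\mob_j(u_j)}{\mob_j(u_j)+\delta}\,\partial_xu_j\,V_j\dd x\dd t
  \le\calH_\delta(u^0)-\calH_\delta(u(T))\le C\Lambda(T).
\]
The last step is Lemma \ref{lem:H}, combined in case (A) with (b) and the choice $R^2=2+T$. The set where $\mob_j(u_j)=0$ consists of two level sets of $u_j$, so $\partial_xu_j=0$ almost everywhere on it. By dominated convergence, the left-hand side therefore tends to $\iint_{Q_T}\partial_xu^\tT V\dd x\dd t$ as $\delta\searrow0$. By \eqref{eq:key}, this equals $\int_0^T\dis(v)\dd t$.
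\end{proof}

\section{Passage to the local limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\emph{Step 1: compactness.} By Proposition \ref{prop:est},
\[
  \partial_tv_\eps=\partial_x\Big(\eps\partial_xv_\eps+J_\eps\big(\M(u_\eps)^{1/2}g_\eps\big)\Big)
\]
is bounded in $L^2(0,T;H^{-1})$. Interpolation with the $H^1$-bound in \eqref{eq:bounds} gives $\|v_\eps(t)-v_\eps(s)\|_{L^2}^2\le C_T|t-s|^{1/2}$ for $s,t\le T$. With \eqref{eq:interpol} and the $H^1$-bound again,
\[
  |v_\eps(t,x)-v_\eps(s,y)|\le C_T\big(|t-s|^{1/8}+|x-y|^{1/2}\big).
\]
By the Arzel\`a--Ascoli theorem and weak compactness, there is a sequence $\eps\searrow0$ along which
\[
  v_\eps\to u\ \text{ locally uniformly on }\R_{\ge0}\times\R,\qquad
  g_\eps\rightharpoonup g\ \text{ in }L^2(\R_{>0}\times\R).
\]
The limit $u$ is continuous and $S$-valued, $u(0)=u^0$, and $\|g\|_{L^2}^2\le\ent(u^0)$.

By \eqref{eq:bounds}, $v_\eps(t)\rightharpoonup u(t)$ in $H^1$ for every $t$, and $v_\eps\rightharpoonup u$ in $L^2(0,T;H^2)$ for every $T$. Thus $u$ satisfies the bounds \eqref{eq:bounds} too. Moreover, $\partial_xv_\eps\to\partial_xu$ strongly in $L^2_\loc$, because for $d_\eps=v_\eps-u$ and $\chi\in C_c^\infty(\R)$,
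\[
  \iint_{Q_T}\chi|\partial_xd_\eps|^2\dd x\dd t=-\iint_{Q_T}d_\eps^\tT\partial_x(\chi\partial_xd_\eps)\dd x\dd t\to0.
\]

\emph{Step 2: the weak formulation.} By Step 1, $\nabla f(\partial_xv_\eps,v_\eps)\to\nabla f(\partial_xu,u)$ in $L^2_\loc$, so $\mu(v_\eps)\to\mu(u)$ in distributions. As $\mu(v_\eps)$ is bounded in $L^2(Q_T)$, it converges weakly there. Since $J_\eps$ is symmetric and tends strongly to the identity,
\begin{align}\label{eq:muweak}
  J_\eps\mu(v_\eps)\rightharpoonup\mu(u)\quad\text{in }L^2(Q_T).
\end{align}
From \eqref{eq:resolvent}, \eqref{eq:J} and \eqref{eq:bounds} we further obtain
\begin{align}\label{eq:orders}
  \|u_\eps-v_\eps\|_{L^2(Q_T)}\le C_T\,\eps^2,\qquad\|V_\eps\|_{L^2(Q_T)}\le C_T\,\eps^{-1}.
\end{align}
Test \eqref{eq:reg} with $\varphi\in C_c^\infty(Q_T;\R^n)$, and add and subtract $\M(v_\eps)$:
\begin{multline*}
  \iint_{Q_T}\Big((\partial_t\varphi+\eps\partial_x^2\varphi)^\tT u_\eps
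  +\partial_x\big(\M(v_\eps)\partial_x\varphi\big)^\tT J_\eps\mu(v_\eps)\Big)\dd x\dd t\\
  =\iint_{Q_T}\partial_x\varphi^\tT\big(\M(u_\eps)-\M(v_\eps)\big)V_\eps\dd x\dd t.
\end{multline*}
By \eqref{eq:orders}, the right-hand side is $O(\eps)$, and $u_\eps\to u$ in $L^2_\loc$. Since $\M$ is $C^1$ on $S$, Step 1 shows that $\partial_x(\M(v_\eps)\partial_x\varphi)\to\partial_x(\M(u)\partial_x\varphi)$ strongly in $L^2(Q_T)$. Together with \eqref{eq:muweak}, this proves \eqref{eq:weak}.

\emph{Step 3: H\"older continuity.} We have $\M(u_\eps)^{1/2}\to\M(u)^{1/2}$ in $L^2_\loc$. Writing $\M(u_\eps)V_\eps=\M(u_\eps)^{1/2}g_\eps$ in \eqref{eq:reg}, we find in the limit
\begin{align}\label{eq:cont}
  \partial_tu=\partial_x\big(\M(u)^{1/2}g\big).
\end{align}
Let $\tau=t_1-t_0>0$. Then $u_s=u(t_0+s\tau)$ and $w_s=-\tau\,\M(u_s)^{1/2}g(t_0+s\tau)$ are admissible in \eqref{eq:W}. Their cost is at most $\tau\int_{t_0}^{t_1}\|g(t)\|_{L^2}^2\dd t\le\tau\ent(u^0)$, which is \eqref{eq:holder}.

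\emph{Step 4: mass and moment in case \textup{(A)}.} Lemma \ref{lem:mass}, applied to \eqref{eq:cont}, gives conservation of mass. For $t\ge0$ and $\phi\in C_c^\infty(\R)$ with $0\le\phi(x)\le x^2$, identity \eqref{eq:resolvent} and Proposition \ref{prop:est}(b) yield
\[
  \int_\R(\phi-\eps^2\phi'')\,v_{\eps,j}(t)\dd x=\int_\R\phi\,u_{\eps,j}(t)\dd x\le C(1+t).
\]
Let $\eps\searrow0$ and take the supremum over $\phi$ to obtain \eqref{eq:moments}.

In both cases we now know that $u(t)\in\Xaux$ for every $t$, so $u$ meets all requirements of Definition \ref{def:weak}.
\end{proof}

\section{Long time asymptotics}\label{sec:long}

The decay rate comes from comparing the free energy with the entropy dissipation $\dis$.

\begin{lemma}\label{lem:nash}
If $v\in H^2(\R;S)$ and $\|v\|_{H^1}+\|v\|_{L^1}\le K$, then $\ent(v)^3\le C_K\dis(v)$.
\end{lemma}
\begin{proof}
Put $\xi=(\partial_xv,v)$, $G=\nabla f(\xi)$ and $A=\int_\R\xi^\tT G\dd x$. By convexity and Assumption \ref{ass:f}, $\ent(v)\le A\le C_fK^2$. A symmetric matrix $B$ with $0\le B\le C_f$ satisfies $|B\zeta|^2\le C_f\,\zeta^\tT B\zeta$. We apply this to $G=\big(\int_0^1\nabla^2f(s\xi)\dd s\big)\xi$ and to $\partial_xG=\nabla^2f(\xi)\partial_x\xi$, and get
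\[
  \|G\|_{L^2}^2\le C_fA,\qquad\|\partial_xG\|_{L^2}^2\le C_f\dis(v).
\]
With \eqref{eq:interpol} and \eqref{eq:D} it follows that
\begin{align*}
  A&\le\|G\|_{L^2}\|\partial_xv\|_{L^2}+\|G\|_{L^\infty}\|v\|_{L^1}\\
   &\le C_K\big(A^{1/2}+A^{1/4}\big)\dis(v)^{1/4}\le C_K\big(A\,\dis(v)\big)^{1/4}.
\end{align*}
Hence $A^3\le C_K\dis(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
(a) By Proposition \ref{prop:est} and Lemma \ref{lem:nash},
\[
  T\,\ent(v_\eps(T))^3\le\int_0^T\ent(v_\eps)^3\dd t\le C\int_0^T\dis(v_\eps)\dd t\le C\log(2+T).
\]
The functional $\ent$ is convex and continuous on the closed convex set $H^1(\R;S)$, hence weakly lower semicontinuous. So the bound passes to $u(T)$. In particular $\|\partial_xu(T)\|_{L^2}\to0$. Then $\|u(T)\|_{L^\infty}\to0$ by \eqref{eq:interpol}, and $\|u(T)\|_{L^2}\to0$ because the mass is constant.

(b) The choice of $\Theta$ is a variant of the one in \cite{MZ}. Let $q(t)=\|\partial_x^2u(t)\|_{L^2}^2\in[0,\infty]$. Since $\int_0^Tq\dd t\le C\Lambda(T)$, summation over dyadic intervals gives $\int_1^\infty t^{-\alpha}q\dd t<\infty$ in case (A); in case (B) this is immediate. Choose $T_k\ge1$ with $\int_{T_k}^\infty t^{-\alpha}q\dd t\le4^{-k}\kappa$, and set
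\[
  \Theta=\bigcup_{k\ge1}\big\{t\ge T_k:\ q(t)\ge2^{-k}\big\}.
\]
By Chebyshev's inequality, $\int_\Theta t^{-\alpha}\dd t\le\kappa$, so $\Theta\cap(0,T]$ has measure at most $\kappa T^\alpha$. Outside $\Theta$ we have $q(t)\to0$, and $\|u(t)\|_{L^\infty}^8\le Cq(t)$ by \eqref{eq:interpol}.
\end{proof}

\begin{remark}
The arXiv version of \cite{MZ} combines $\|u\|_{L^2}^2\le C\|\partial_x^2u\|_{L^2}^{2/5}$ with decay of order almost $T^{-2/3}$ for the time average of $\|\partial_x^2u\|_{L^2}^2$. As we read it, this yields exponents below $\frac2{15}$. Lemma \ref{lem:nash} covers the stated range below $\frac4{15}$, and extends it to all exponents below $\frac13$.
\end{remark}

\appendix
\renewcommand{\thedefinition}{\Alph{section}.\arabic{definition}}

\section{Two technical lemmas}

Both lemmas are standard. They concern scalar functions with $\partial_tu=\partial_xw$ in distributions on $Q_T$, where $w\in L^2(Q_T)$.

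\begin{lemma}[Chain rule]\label{lem:chain}
Let $u\in\Y_T$, and let $\beta\in C^2(\R)$ have bounded second derivative and $\beta(0)=\beta'(0)=0$. Then
\[
  \int_\R\big(\beta(u(T))-\beta(u(0))\big)\dd x=-\iint_{Q_T}\beta''(u)\,\partial_xu\,w\dd x\dd t.
\]
\end{lemma}
\begin{proof}
Fix $0<s<t<T$, and let $u_k,w_k$ be mollifications of $u,w$ in time. Then $u_k\in C^1([s,t];H^1)$ and $\partial_tu_k=\partial_xw_k$, so the identity holds for $u_k,w_k$ on $[s,t]$. We have $u_k\to u$ in $C([s,t];L^2)\cap L^2(s,t;H^1)$ and $w_k\to w$ in $L^2$. Along a subsequence, $\beta''(u_k)\to\beta''(u)$ boundedly and almost everywhere. Since $u\mapsto\int_\R\beta(u)\dd x$ is continuous on $L^2$, we may let $k\to\infty$, and then $s\searrow0$ and $t\nearrow T$.
\end{proof}

\begin{lemma}[Conservation of mass]\label{lem:mass}
If $u\in C([0,T];L^2_\loc)$ is nonnegative and $u(0)\in L^1$, then $\int_\R u(T)\dd x=\int_\R u(0)\dd x$.
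\end{lemma}
\begin{proof}
Testing with $\chi_R(x)=(1-|x|/R)_+$ gives
\[
  \left|\int_\R\chi_R\big(u(T)-u(0)\big)\dd x\right|
  =\left|\iint_{Q_T}\chi_R'\,w\dd x\dd t\right|\le\sqrt{2T/R}\;\|w\|_{L^2(Q_T)}.
\]
Let $R\to\infty$ and use monotone convergence.
\end{proof}

\end{document}
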